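# A short proof of the Poisson gateway and scaling limit for discrete self-similar Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miclo, Patie and Sarkar associated a Markov chain on $\mathbb Z_+$ with each spectrally negative self-similar Markov process on $(0,\infty)$ of index 1 that does not reach zero. They proved that the chain is Feller, is self-similar under binomial thinning, is intertwined with the process by the Poisson kernel, and converges to it after rescaling. We give a short proof of this theorem in full generality. The chain and the process have the same dual, a time-changed killed subordinator. Self-similarity and intertwining then take one line each, and the scaling limit comes with an error bound that is uniform in time and in the starting point.

## 1. The theorem

Fix $m,\sigma^2\ge0$ and a measure $\Pi$ on $(0,\infty)$ with $\int(y\wedge y^2)\,\Pi(dy)<\infty$. Put $\overline\Pi(z)=\Pi(z,\infty)$ and

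$$\phi(u)=m+\sigma^2u+\int_0^\infty(1-e^{-uz})\overline\Pi(z)\,dz,\qquad c=\phi(1).$$

The function $\phi$ is nonnegative and concave. By Fubini's theorem, $\int(1\wedge z)\overline\Pi(z)\,dz<\infty$ and

$$u\phi(u)=mu+\sigma^2u^2+\int_0^\infty(e^{-uy}-1+uy)\,\Pi(dy).\tag{1}$$

For $f:\mathbb Z_+\to\mathbb R$ and $\alpha\in[0,1]$, write

$$\partial_\pm f(n)=f(n\pm1)-f(n),\qquad D_\alpha f(n)=\mathbb E f(\mathrm{Bin}(n,\alpha)).$$

For bounded $f$, write $\Lambda f(x)=\mathbb E f(\mathrm{Pois}(x))$. The discrete and continuous generators are

$$Lf(n)=\sigma^2n(\partial_++\partial_-)f(n)+(m+\sigma^2)\partial_+f(n)+\int_0^\infty\Big[\frac{D_{e^{-y}}f(n+1)-f(n+1)}{n+1}+y\,\partial_+f(n)\Big]\Pi(dy),$$

$$Gf(x)=\sigma^2xf''(x)+(m+\sigma^2)f'(x)+\int_0^\infty\Big[\frac{f(e^{-y}x)-f(x)}{x}+yf'(x)\Big]\Pi(dy).$$

As in [10], the self-similar Markov process $X$ with generator $G$ is the one constructed by Lamperti [8]. Let $\xi$ be the spectrally negative Lévy process with $\mathbb Ee^{u\xi_s}=e^{su\phi(u)}$. For $x>0$, put

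$$V_s=xe^{\xi_s},\qquad I_s=\int_0^sV_r\,dr.$$

By (1), $V$ has generator $xG$. Since $\mathbb E\xi_1=m\ge0$, we have $I_\infty=\infty$ almost surely. The process started from $x$ is $X_t=V_{\tau(t)}$, where $\tau$ is the inverse of $I$. We denote its semigroup by $Q_t$.

**Theorem** ([10, Theorems 2.2 and 2.6], arXiv numbering).

**(a)** The operator $(L,C_c(\mathbb Z_+))$ generates a conservative Feller chain $Z$, and $C_c(\mathbb Z_+)$ is a core. Denote its semigroup by $P_t$.

**(b)** *Self-similarity.* $P_tD_\alpha f=D_\alpha P_{\alpha t}f$ for all bounded $f$, $t\ge0$ and $\alpha\in[0,1]$.

**(c)** *Gateway.* $Q_t\Lambda f=\Lambda P_tf$ for all bounded $f$ and $t\ge0$.

**(d)** *Scaling limit.* Let $x>0$ and $Z_0=\lfloor Nx\rfloor$. As $N\to\infty$, the process $(Z_{Nt}/N)_{t\ge0}$ converges in law, in Skorokhod's $J_1$ topology, to $X$ started from $x$.

The other theorems of [10], on the necessity of the skip-free property and on the ergodic Laguerre chains, are separate results and are not treated here.

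### Previous work

Miclo and Patie [9] found the gateway and the discrete self-similarity in the birth-and-death case $\Pi=0$. The only proof of the general theorem that I know is that of Miclo, Patie and Sarkar [10]. It has four stages.

1. It verifies the four hypotheses of a generation criterion from [5, Chapter 8].
2. It intertwines the generators on the functions $x^ke^{-x}$ by a case-by-case computation, building on [9].
3. It shows that these functions belong to the Feller domain of $G$, using Dynkin's characteristic operator. A closure argument gives (c), and injectivity of $\Lambda$ gives (b).
4. It transfers the Bertoin–Yor moment formula [3] to the chain, and derives (d) from mixed moments, moment determinacy and a tightness criterion.

### What is new

Our proof rests on one explicit representation, the Proposition in Section 3. It expresses the generating function of $Z_t$ and the Laplace transform of $X_t$ through the same measure. It gives (b), (c) and the Feller property immediately. It also gives the following estimate, from which (d) follows:

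$$\sup_{t\ge0,\ n\ge0}\Big|\mathbb E_n e^{-\lambda Z_{Nt}/N}-\mathbb E_{n/N}\,e^{-\lambda X_t}\Big|\le\frac\lambda N\qquad(\lambda>0,\ N\ge1).\tag{2}$$

For $n=0$, the second expectation is defined by continuity in the starting point. The bound does not depend on $\phi$. To my knowledge, the common representation and (2) are new.

We need no generation criterion, no description of the domain of $G$, no moment problem, and no result of [9] or [10]. Beyond the definition of $X$ and elementary functional analysis, we use only the formulas of Itô and Dynkin and Aldous's tightness criterion.

The duality method itself is classical [5, Section 4.4], [7]. Its links with intertwining and generating functions are studied in [11], and Foucart and Vidmar [6] give a general theory of Laplace duality. Bertoin and Yor [2] used time-changed subordinators in the related study of factorizations of the exponential law.

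## 2. The chain

Fix $n$. The bracket in $Lf(n)$ is a linear combination of $f(0),\dots,f(n+1)$ whose coefficients sum to zero. The coefficients of $f(l)$ for $l<n$, and of $f(n+1)$, are respectively

$$\frac{\mathbb P(\mathrm{Bin}(n+1,e^{-y})=l)}{n+1}\qquad\text{and}\qquad\frac{e^{-(n+1)y}-1+(n+1)y}{n+1}.\tag{3}$$

They are nonnegative and $O(y\wedge y^2)$. Hence $Lf(n)=\sum_{l\le n+1}q(n,l)f(l)$ for a conservative rate matrix $q$. Using (1), and applying $L$ to $f(l)=l$, we get

$$q(n,n+1)=\phi(n+1)\le c(n+1),\qquad\sum_lq(n,l)(l-n)=c.\tag{4}$$

Let $Z$ be the minimal chain with these rates, and $P_t$ its semigroup. Start it from $n$, and let $\theta_R$ be the hitting time of an integer $R>n$. Upward jumps have size one, so the chain stopped at $\theta_R$ has finite state space. By (4), $Z_{t\wedge\theta_R}-c(t\wedge\theta_R)$ is a martingale. Therefore

$$\mathbb P_n(\theta_R\le t)\le\frac{n+ct}{R}.\tag{5}$$

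In particular, $Z$ does not explode.

## 3. The common dual

Let $S$ be the subordinator with drift $\sigma^2$ and Lévy measure $e^{-z}\overline\Pi(z)\,dz$. For $r\ge0$, define a stopping time $\rho(r)\le r$ and a subprobability measure $\kappa_r$ on $(0,1]$ by

$$\int_0^{\rho(r)}e^{S_s}\,ds=r,\qquad\int F\,d\kappa_r=\mathbb E\big[e^{-c\rho(r)}F(e^{-S_{\rho(r)}})\big].$$

Thus $\kappa_0$ is the unit mass at $1$. Put

$$g_\lambda(n)=(1-\lambda)^n\quad(0\le\lambda<1),\qquad e_\lambda(x)=e^{-\lambda x}\quad(\lambda\ge0).$$

The binomial and Poisson generating functions give

$$D_\alpha g_\lambda=g_{\alpha\lambda},\qquad\Lambda g_\lambda=e_\lambda.\tag{6}$$

**Proposition.** For $t\ge0$ and $\lambda$ in the respective ranges above,

$$P_tg_\lambda=\int g_{\lambda u}\,\kappa_{\lambda t}(du),\qquad Q_te_\lambda=\int e_{\lambda u}\,\kappa_{\lambda t}(du).\tag{7}$$

*Proof.* The case $\lambda=0$ is trivial, so let $\lambda>0$. Denote the two right-hand sides by $w(t,n)$ and $v(t,x)$. Both take values in $[0,1]$. We show that they solve the backward equations, and then identify them.

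*Step 1: one computation for both generators.* Fix $n$ or $x$, and put $h(a)=(1-a)^n$ or $h(a)=e^{-ax}$ accordingly. The three ingredients of the generators are given by the same expressions in $h$:

| $f=g_a$ | $f=e_a$ | value |
|---|---|---|
| $\partial_+f(n)$ | $f'(x)$ | $-a\,h(a)$ |
| $n(\partial_++\partial_-)f(n)$ | $xf''(x)$ | $-a^2h'(a)$ |
| $\dfrac{D_\alpha f(n+1)-f(n+1)}{n+1}$ | $\dfrac{f(\alpha x)-f(x)}{x}$ | $\displaystyle\int_{\alpha a}^ah(b)\,db$ |

Substituting $b=ae^{-z}$, the bracket in either generator becomes

$$a\int_0^y\big[e^{-z}h(ae^{-z})-h(a)\big]\,dz.$$

The integrand is $O(1\wedge z)$, uniformly for $a\le\lambda$ and for $n$ or $x$ in a bounded set. Integrate against $\Pi$, apply Fubini's theorem, and use $c=m+\sigma^2+\int(1-e^{-z})\overline\Pi(z)\,dz$. We obtain

$$Lg_a(n)=a\,Bh(a),\qquad\text{respectively}\qquad Ge_a(x)=a\,Bh(a),\tag{8}$$

where

$$Bh(a)=-\sigma^2ah'(a)+\int_0^\infty\big[h(ae^{-z})-h(a)\big]e^{-z}\overline\Pi(z)\,dz-c\,h(a).$$

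This $B$ is the generator of $ae^{-S}$ killed at rate $c$.

*Step 2: the backward equations.* For any $h\in C^1[0,\lambda]$, the function $Bh$ is bounded on $[0,\lambda]$. Dynkin's formula at the bounded stopping time $\rho(\lambda t)$ gives

$$\begin{aligned}\int h(\lambda u)\,\kappa_{\lambda t}(du)-h(\lambda)&=\mathbb E\int_0^{\rho(\lambda t)}e^{-cr}Bh(\lambda e^{-S_r})\,dr\\&=\int_0^t\!\!\int\lambda u\,Bh(\lambda u)\,\kappa_{\lambda s}(du)\,ds.\end{aligned}\tag{9}$$

The second equality is the substitution $r=\rho(\lambda s)$, for which $dr=\lambda e^{-S_r}ds$. In particular, $r\mapsto\kappa_r$ is weakly continuous.

Insert (8) into (9). The operators $L$ and $G$ commute with integration against $\kappa_{\lambda s}$. For $L$ this holds because its rows are finite, and for $G$ it follows from the uniform bound in Step 1. Hence

$$w(t,\cdot)=g_\lambda+\int_0^tLw(s,\cdot)\,ds,\qquad v(t,\cdot)=e_\lambda+\int_0^tGv(s,\cdot)\,ds.$$

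Each of $v$, $\partial_xv$, $\partial_x^2v$ and $Gv$ is the $\kappa_{\lambda t}$-integral of a continuous function of $(u,x)\in[0,1]\times(0,\infty)$. Each is therefore continuous in $(t,x)$. So $v$ is $C^{1,2}$ and $\partial_tv=Gv$. Likewise, $w$ is $C^1$ in $t$ and $\partial_tw=Lw$.

*Step 3: identification.* Fix $t$. The process $w(t-s,Z_s)$, $0\le s\le t$, stopped at $\theta_R$, is a martingale bounded by $1$. Letting $R\to\infty$ and using (5) gives $w(t,n)=\mathbb E_ng_\lambda(Z_t)$.

By Itô's formula, the process $v(t-I_s,V_s)$, stopped at the finite time $\tau(t)$, has drift $V_s\,(Gv-\partial_tv)(t-I_s,V_s)=0$. It is a bounded local martingale, hence a uniformly integrable martingale. Comparing its initial and terminal values gives $v(t,x)=\mathbb E_xe_\lambda(X_t)$. ∎

## 4. Self-similarity, the gateway and the Feller property

By (6) and (7), for $0<\lambda<1$,

$$P_tD_\alpha g_\lambda=\int g_{\alpha\lambda u}\,\kappa_{\alpha\lambda t}(du)=D_\alpha P_{\alpha t}g_\lambda,$$

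$$Q_t\Lambda g_\lambda=\int e_{\lambda u}\,\kappa_{\lambda t}(du)=\Lambda P_tg_\lambda.$$

All four composite operators are Markov kernels into $\mathbb Z_+$, and a law on $\mathbb Z_+$ is determined by its generating function. This proves **(b)** and **(c)**.

For $\lambda>0$, the right-hand sides of (7) belong to $C_0(\mathbb Z_+)$ and $C_0([0,\infty))$ respectively. This follows from dominated convergence, since $u>0$. As $t\to0$ they converge uniformly to $g_\lambda$ and $e_\lambda$. Indeed, $\kappa_{\lambda t}\to\kappa_0$ weakly, and $a\mapsto g_a$ and $a\mapsto e_a$ are continuous at $\lambda$ in the supremum norm.

By the Stone–Weierstrass theorem, the functions $g_\lambda$ and $e_\lambda$ with $\lambda>0$ span dense subspaces of these two spaces. Thus $P_t$ is a Feller semigroup. In the same way, $Q_t$ is a strongly continuous contraction semigroup on $C_0([0,\infty))$, with $Q_tf(0)$ defined by continuity.

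## 5. The core

We complete the proof of (a). For $n\ge l+2$, formula (3) and the stochastic monotonicity of binomial laws give

$$0\le q(n,l)\le\frac1{n+1}\int_0^\infty\mathbb P\big(\mathrm{Bin}(l+2,e^{-y})\le l\big)\,\Pi(dy).$$

The integral is finite, so $L$ maps $C_c(\mathbb Z_+)$ into $C_0(\mathbb Z_+)$. Dynkin's formula $P_tf-f=\int_0^tP_sLf\,ds$ then shows that the generator of $P_t$ extends $(L,C_c)$.

It follows that $C_c$ is a core provided $(1-L)C_c$ is dense in $C_0$. By the Hahn–Banach theorem, it suffices to show that any $\mu\in\ell^1$ annihilating $(1-L)C_c$ is zero. This reduction is classical; compare [12].

Testing such a $\mu$ with $f=\mathbf 1_{\{l\}}$ and taking absolute values gives

$$(1-q(l,l))\,|\mu(l)|\le\sum_{n\ne l}|\mu(n)|\,q(n,l).$$

By linearity,

$$\sum_n|\mu(n)|f(n)\le\sum_n|\mu(n)|\,Lf(n)\qquad\text{for all }0\le f\in C_c.\tag{10}$$

Take $f(n)=(1-n/R)_+$, with $R\ge1$ an integer. If $n<R$, then $f$ is affine on $\{0,\dots,n+1\}$, so $Lf(n)=-c/R\le0$ by (4). If $n\ge R$, then $f(n)=f(n+1)=0$ and $f(l)\le(n-l)/n$ for $l<n$. Hence, again by (4),

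$$Lf(n)\le\frac1n\sum_{l<n}q(n,l)(n-l)=\frac{q(n,n+1)-c}{n}\le c.$$

So (10) yields

$$\sum_n|\mu(n)|\,(1-n/R)_+\le c\sum_{n\ge R}|\mu(n)|.$$

Letting $R\to\infty$ gives $\mu=0$. This proves **(a)**.

## 6. The scaling limit

**Proof of (2).** We may assume $\lambda<N$, since both expectations lie in $[0,1]$. For $0\le a<1$ and $n\ge0$,

$$0\le e^{-an}-(1-a)^n\le ne^{-a(n-1)}\,\frac{a^2}2\le\frac a2,\tag{11}$$

where the last step uses $ane^{-an}\le e^{-1}$. So $\mathbb E_ne^{-\lambda Z_{Nt}/N}$ is within $\lambda/(2N)$ of

$$P_{Nt}\,g_{\lambda/N}(n)=\int(1-\lambda u/N)^n\,\kappa_{\lambda t}(du).$$

The measure here does not depend on $N$. By (11) again, the integral is within $\lambda/(2N)$ of

$$\int e^{-\lambda un/N}\,\kappa_{\lambda t}(du)=Q_te_\lambda(n/N).$$

This proves (2). ∎

Let $Y^N_t=Z_{Nt}/N$, with semigroup $P^N_t$ on $N^{-1}\mathbb Z_+$. By (2) and the density of the span of the $e_\lambda$,

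$$\sup_{t\ge0}\ \sup_{y\in N^{-1}\mathbb Z_+}\big|P^N_tf(y)-Q_tf(y)\big|\longrightarrow0\qquad\text{for all }f\in C_0([0,\infty)).\tag{12}$$

Passing from (12) to (d) is standard [5, Section 4.2]. We include the argument for completeness. Let $Y^N_0=\lfloor Nx\rfloor/N$.

**Finite-dimensional distributions.** For $0\le t_1<\dots<t_k$ and $f_1,\dots,f_k\in C_0([0,\infty))$, the Markov property gives

$$\mathbb E\prod_{i=1}^kf_i(Y^N_{t_i})=P^N_{t_1}\Big(f_1\,P^N_{t_2-t_1}\big(f_2\cdots P^N_{t_k-t_{k-1}}f_k\big)\Big)(Y^N_0).$$

Replace each $P^N$ by $Q$, starting with the innermost. Since $Q_t$ preserves $C_0([0,\infty))$, each replacement costs $o(1)$ by (12). As $Y_0^N\to x$, the limit is $\mathbb E_x\prod_if_i(X_{t_i})$. So the finite-dimensional distributions converge.

**Tightness.** Aldous's criterion ([1], [4, Theorem 16.10]) says that real càdlàg processes $Y^N$ are $J_1$-tight if, for every $T>0$:

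1. the variables $\sup_{t\le T}|Y^N_t|$ are tight;
2. $Y^N_{\eta_N+\varepsilon_N}-Y^N_{\eta_N}\to0$ in probability, for all stopping times $\eta_N\le T$ and all positive constants $\varepsilon_N\to0$.

By (5), $\mathbb P(\sup_{t\le T}Y^N_t\ge K)\le(x+cT)/K$ for integers $K>x$. This is condition 1.

For condition 2, expand the square below and use the strong Markov property and (2):

$$\mathbb E\Big[\big(e^{-Y^N_{\eta_N+\varepsilon_N}}-e^{-Y^N_{\eta_N}}\big)^2\Big]\le\|Q_{\varepsilon_N}e_2-e_2\|_\infty+2\|Q_{\varepsilon_N}e_1-e_1\|_\infty+\frac4N\longrightarrow0.$$

Since $|y-y'|\le e^K|e^{-y}-e^{-y'}|$ for $y,y'\in[0,K]$, this bound and condition 1 give condition 2. This proves **(d)** and completes the proof of the Theorem. ∎

**Remark.** The order $\lambda/N$ in (2) cannot be improved. For $\phi\equiv1$, the chain $Z$ is a rate-one Poisson process and $X_t=X_0+t$. At $n=0$ and $t=1/\lambda$, the difference in (2) is

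$$\exp\Big(-\frac N\lambda\big(1-e^{-\lambda/N}\big)\Big)-e^{-1}\sim\frac{\lambda}{2eN}\qquad(N\to\infty).$$
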